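\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,float,hyperref}

\newtheorem{lthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\Jb}{\overline{J}}
\allowdisplaybreaks

\title{An elementary proof of five convolution identities for third order mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bradley-Thrush, Garvan, Kalita, and Rolen recently proved five convolution identities for Ramanujan's mock theta functions $\psi$ and $\nu$, one of which had been conjectured by Garvan. Their proof uses the holomorphic projection of a non-holomorphic modular form with $18$ components. We give a short proof of all five from classical $q$-series identities. A double series in two variables is multiplied by $(q;q)_\infty$ and cut into three pieces, each of which factors. The five identities are first derivatives of the resulting formula at five points. No modular transformation or machine computation is needed.
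\end{abstract}

\maketitle

\section{Introduction}

Many recurrences in the theory of partitions come from multiplying a generating function by a theta series. The theta series relevant here is Jacobi's
\begin{equation}\label{eq:Jacobi}
(q;q)_\infty^3=\sum_{m=1}^\infty\leg{-4}{m}m\,q^{(m^2-1)/8},
\end{equation}
where $(z;q)_n:=\prod_{j=0}^{n-1}(1-zq^j)$ and $\leg{\cdot}{\cdot}$ is the Kronecker symbol. By \eqref{eq:Jacobi}, a formula for $(q;q)_\infty^3\sum a(n)q^n$ evaluates the convolution
\[
a(n)-3a(n-1)+5a(n-3)-7a(n-6)+\cdots .
\]
The usual proof of \eqref{eq:Jacobi} produces the weight $m$ by differentiating the triple product identity in its auxiliary variable. This paper treats five convolution identities for mock theta functions in the same way.

Imamo\u{g}lu, Raum, and Richter \cite{IRR} showed that recurrences for mock theta functions can be found by holomorphic projection. Bradley-Thrush, Garvan, Kalita, and Rolen \cite{BGKR} extended that method and applied it to the third order functions
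\[
\phi(q):=\sum_{n\ge0}\frac{q^{n^2}}{(-q^2;q^2)_n},\qquad
\psi(q):=\sum_{n\ge1}\frac{q^{n^2}}{(q;q^2)_n},\qquad
\nu(q):=\sum_{n\ge0}\frac{q^{n^2+n}}{(-q;q^2)_{n+1}}.
\]
We reprove their main theorem. Write $J_k:=(q^k;q^k)_\infty$.

\begin{lthm}[Bradley-Thrush, Garvan, Kalita, and Rolen]\label{thm:main}
For $|q|<1$ we have
\begin{enumerate}[label=\textup{\alph*.},itemsep=0.8em]
\item $\displaystyle J_1^3\,\psi(q)=\frac16\frac{J_2^7}{J_4^3}-\frac12\sum_{m=1}^\infty\sum_{n=1}^{\lfloor 3m/2\rfloor}\leg{-4}{m}\leg n6\Big(m-\frac23n\Big)q^{\frac{m^2}8-\frac{n^2}{24}-\frac1{12}}$,
\item $\displaystyle J_4^3\,\psi(q)=\frac13\frac{J_2^7}{J_1^3}-\frac12\sum_{m=1}^\infty\sum_{n=1}^{3m}\leg{-4}{m}\leg n6\Big(m-\frac13n\Big)q^{\frac{m^2}2-\frac{n^2}{24}-\frac{11}{24}}$,
\item $\displaystyle J_1^3\,\psi(-q)=\frac14\frac{J_1^6}{J_2^2}-\frac12\sum_{m=1}^\infty\sum_{n=1}^{\lfloor 3m/2\rfloor}\leg{-4}{m}\leg n{12}\Big(m-\frac12n\Big)q^{\frac{m^2}8-\frac{n^2}{24}-\frac1{12}}$,
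\item $\displaystyle J_1^3\,\nu(q)=\frac43\frac{J_1^3J_4^3}{J_2^2}-\sum_{m=1}^\infty\sum_{n=1}^{\lfloor 3m/8\rfloor}(-1)^n\leg{-4}{m}\leg n3\Big(m-\frac83n\Big)q^{\frac{m^2}8-\frac{2n^2}{3}-\frac{11}{24}}$,
\item $\displaystyle J_4^3\,\nu(q)=\frac{J_4^6}{J_2^2}-\sum_{m=1}^\infty\sum_{n=1}^{\lfloor 3m/4\rfloor}(-1)^n\leg{-4}{m}\leg n3(m-n)\,q^{\frac{m^2}2-\frac{2n^2}{3}-\frac56}$.
\end{enumerate}
\end{lthm}

The proof in \cite{BGKR} starts from the transformation law of a vector-valued harmonic Maass form. It then uses holomorphic projection in weight $2$, the decomposition of an $18$-dimensional representation, a dimension formula, a computation of initial coefficients, and a summation over the solutions of generalized Pell equations. Here all of these are replaced by one rearrangement of a triple series, Theorem~\ref{thm:formula}, followed by differentiation. Apart from \eqref{eq:Jacobi}, we assume only the classical formulas listed in Section~\ref{sec:classical}.

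\begin{remark}
The idea of obtaining these identities by differentiation appears in \cite[Appendix~III]{BGKR}. There, (e) is deduced from an expansion of the rank function due to Garvan \cite[Theorem~2.4]{Garvan}. A second expansion gives a variant of (a), which is not reduced to the stated form, and one linear combination of (b) and (d). The authors ask whether (b), (c), and (d) can be reached similarly. They also outline a route to (a) through sixteen Hecke-type double sums, which they judge impractical. More recently, Nasri-Roudsari \cite{NR} treated related weighted double series of order eleven, using modular completions and the valence formula. We know of no earlier proof of all of Theorem~\ref{thm:main} that avoids modularity.
\end{remark}

\begin{remark}
The tools behind Theorem~\ref{thm:formula} are known. Up to monomial factors, its left side is a sum of two of the series $f_{1,2,1}$ which Hickerson and Mortenson \cite{HM} expand in Appell--Lerch sums, and the theorem is an expansion of the same kind. The series in Garvan's expansion is its left side for $s=0$ and $y=2x$. Mortenson \cite{Mortenson1psi1} used Kronecker's identity to prove such expansions by comparing multiple sums, and that is the method closest to ours. The splitting \eqref{eq:split} is the cocycle relation for indefinite theta series, as in G\"ottsche--Zagier \cite{GZ} and Zwegers \cite{Zwegers}. Euler's theorem is used to produce a character modulo $3$ in \cite[Section~2]{Garvan}. What we add is a choice of series for which the expansion has only three terms, and the observation that its derivatives give the whole of Theorem~\ref{thm:main}. None of the expansions just cited is assumed.
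\end{remark}

Section~\ref{sec:prelim} lists the classical formulas and fixes notation. Section~\ref{sec:formula} proves the three-term formula and differentiates it. Section~\ref{sec:proof} reads off Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Both sides of each identity in Theorem~\ref{thm:main} are power series converging for $|q|<1$, so we assume from now on that $0<q<1$. Put
\[
\eta:=q^{1/24}J_1,\qquad \Jb:=(-q;-q)_\infty=\frac{J_2^3}{J_1J_4}.
\]
We regard the odd character $\chi_{-4}:=\leg{-4}{\cdot}$ and the even character $\chi_{12}:=\leg{12}{\cdot}$ as functions on $\mathbb R$ which vanish off $\Z$. They satisfy $\chi_{-4}(t+2)=-\chi_{-4}(t)$ and $\chi_{12}(t+6)=-\chi_{12}(t)$. Let $\sg(t):=1$ for $t\ge0$ and $\sg(t):=-1$ for $t<0$, and set
\[
\rho(t,t'):=\tfrac12\big(\sg(t)+\sg(t')\big).
\]

\subsection{Classical identities}\label{sec:classical}
Jacobi's triple product identity is
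\[
\theta(z):=\sum_{j\in\Z}(-1)^jq^{j(j-1)/2}z^j=(z;q)_\infty(q/z;q)_\infty(q;q)_\infty .
\]
We use Euler's pentagonal number theorem in the form
\begin{equation}\label{eq:Euler}
\sum_{j\in\Z}(-1)^jq^{(N-6j)^2/24}=\chi_{12}(N)\,\eta\qquad(N\text{ odd}).
\end{equation}
The usual statement is the case $N=1$. The other cases follow because both sides are even in $N$ and change sign under $N\mapsto N+6$. Kronecker's identity (\cite[pp.~70--71]{Weil}; see also \cite[Corollary~2.2]{Mortenson1psi1}) is the absolutely convergent expansion
\begin{equation}\label{eq:Kronecker}
\sum_{j,k\in\Z}\rho(j,k)X^jY^kq^{jk}=\frac{J_1^3\,\theta(XY)}{\theta(X)\,\theta(Y)}\qquad(q<|X|,|Y|<1).
\end{equation}

The mock theta functions enter through two standard Lambert series (see \cite{GM} and \cite[Section~2]{Garvan}):
\begin{align}
R(z;q)&:=\sum_{n\ge0}\frac{q^{n^2}}{(zq;q)_n(q/z;q)_n}=\frac{1-z}{J_1}\sum_{j\in\Z}\frac{(-1)^jq^{j(3j+1)/2}}{1-zq^j},\label{eq:R}\\
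g(z;q)&:=\sum_{n\ge0}\frac{q^{n^2+n}}{(z;q)_{n+1}(q/z;q)_{n+1}}=\frac1{J_1}\sum_{j\in\Z}\frac{(-1)^jq^{3j(j+1)/2}}{1-zq^j}.\label{eq:g}
\end{align}
The definitions show that $R(z;q)=R(1/z;q)$ and $g(z;q)=g(q/z;q)$. The third order functions $f$ and $\omega$ are $f(q):=R(-1;q)$ and $\omega(q):=g(q;q^2)$, and we have
\begin{equation}\label{eq:special}
\phi(q)=R(i;q),\qquad \nu(q)=g(iq^{1/2};q),\qquad \psi(q)=q\,g(q;q^4).
\end{equation}
The first two of these hold term by term. The third is Watson's Lambert series for $\psi$ (\cite{Watson}; see also \cite[Section~2]{Mortenson3}). Finally, we need three linear relations proved by Watson \cite{Watson}:
\begin{equation}\label{eq:Watson}
\phi(q)+2\psi(q)=\frac{\Jb^{\,3}}{J_2^2},\qquad
f(q)+4\psi(-q)=\frac{J_1^3}{J_2^2},\qquad
\nu(q)+q\,\omega(q^2)=\frac{J_4^3}{J_2^2}.
\end{equation}
They are used only in the last step, to rewrite $\phi$, $f$, and $\omega$ in terms of $\psi$ and $\nu$.

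\subsection{Definitions of the key functions}
A real parameter $s$, which shifts the summation indices, will let us handle the five identities together. Define
\begin{equation}\label{eq:vartheta}
\vartheta_s(x):=\sum_{m\in1+s+2\Z}\chi_{-4}(m-s)\,e^{mx}q^{m^2/8}=-e^{(s-1)x}q^{(s-1)^2/8}\,\theta\big(e^{2x}q^{s/2}\big).
\end{equation}
The series and \eqref{eq:Jacobi} give
\begin{equation}\label{eq:rules}
\begin{gathered}
\vartheta_{s+2}(x)=\vartheta_{-s}(-x)=-\vartheta_s(x),\qquad \vartheta_0(x+\pi i)=-\vartheta_0(x),\\
\vartheta_0(0)=0,\qquad \vartheta_0'(0)=2\eta^3 .
\end{gathered}
\end{equation}
In this notation, Kronecker's identity reads as follows.

\begin{lemma}\label{lem:Kronecker}
Let $\alpha,\beta\in\mathbb R$. If the real parts of $x$ and $y$ are negative and close enough to $0$, then, with absolute convergence,
\[
\sum_{u\in\frac\alpha2+\Z}\ \sum_{v\in\frac\beta2+\Z}\rho(u,v)\,e^{2ux+2vy}q^{uv}=-\frac{\eta^3\,\vartheta_{\alpha+\beta}(x+y)}{\vartheta_\beta(x)\,\vartheta_\alpha(y)}.
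\]
\end{lemma}

\begin{proof}
Both sides have period $2$ in $\alpha$ and in $\beta$, so assume $0\le\alpha,\beta<2$. Writing $u=j+\alpha/2$ and $v=k+\beta/2$, we have $\rho(u,v)=\rho(j,k)$. By \eqref{eq:vartheta}, the claim is \eqref{eq:Kronecker} with $X=e^{2x}q^{\beta/2}$ and $Y=e^{2y}q^{\alpha/2}$, multiplied by $e^{\alpha x+\beta y}q^{\alpha\beta/4}$.
\end{proof}

Next, for $x$ with small positive real part, define
\begin{equation}\label{eq:G}
G_s(x):=\frac1\eta\sum_{u\in-\frac s2+\Z}\ \sum_{n\in1-3s+2\Z}\frac{\sg(n)-\sg(u)}2\,(-1)^{u+s/2}e^{nx}q^{u(3u-n)/2}.
\end{equation}
For such $x$, the number $|e^{2x}q^{-u}|$ is less than $1$ when $u<0$ and greater than $1$ when $u\ge0$. In either case the inner sum is a convergent geometric series. If $r$ is the least non-negative element of $1-3s+2\Z$, summing it gives
\begin{equation}\label{eq:GLambert}
G_s(x)=\frac1\eta\sum_{u\in-\frac s2+\Z}(-1)^{u+s/2}\,\frac{e^{rx}q^{u(3u-r)/2}}{1-e^{2x}q^{-u}}.
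\end{equation}
The same calculation with absolute values shows that \eqref{eq:G} converges absolutely. Formula \eqref{eq:GLambert} continues $G_s$ meromorphically to $\C$, and shows that $G_{s+2}=-G_s$. Poles of $G_s$, like zeros of $\vartheta_s$, occur only where $e^{2x}q^{s/2}\in q^{\Z}$.

For $s=0,\frac12,1$ we have $r=1,\frac32,0$ respectively. Putting $u=-j-s/2$ and comparing with \eqref{eq:R} and \eqref{eq:g}, we find
\begin{equation}\label{eq:Gvalues}
G_0(x)=-\frac{q^{-1/24}R(e^{2x};q)}{2\sinh x},\qquad
G_{1/2}(0)=q^{23/96}g(q^{1/4};q),\qquad
G_1(x)=q^{1/3}g(e^{2x}q^{1/2};q).
\end{equation}
By \eqref{eq:rules} and the symmetries of $R$ and $g$, it follows that
\begin{equation}\label{eq:even}
\vartheta_0\big(\tfrac{\pi i}2+t\big),\quad \vartheta_1(t),\quad G_0\big(t-\tfrac{\pi i}2\big),\quad G_1(t)\quad\text{are even functions of }t.
\end{equation}

\section{A formula for a double series in two variables}\label{sec:formula}

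Throughout this section we write $n':=3m-2n$. For real $s$, define
\[
H_s(x,y):=\sum_{m\in1+2\Z}\ \sum_{n\in1-3s+2\Z}\rho(n,n')\,\chi_{-4}(m)\,\chi_{12}(n+3s)\,e^{nx+n'y}\,q^{\frac{m^2}8-\frac{n^2}{24}}.
\]
The exponent of $q$ equals $(n^2+4nn'+n'^2)/72$, and $nn'\ge0$ whenever $\rho(n,n')\ne0$. Hence $H_s$ is entire and may be differentiated term by term.

\begin{theorem}\label{thm:formula}
As meromorphic functions of $(x,y)\in\C^2$,
\begin{equation}\label{eq:formula}
H_s(x,y)=\vartheta_0(3y)\,G_s(x-2y)+\vartheta_{3s}(3x)\,G_{-2s}(y-2x)+\frac{\eta^2\,\vartheta_s(x+y)^2}{\vartheta_s(x-2y)\,\vartheta_{2s}(2x-y)}.
\end{equation}
\end{theorem}

\begin{proof}
Taking $N=n+3s$ and $j=u+s/2$ in \eqref{eq:Euler} gives
\[
\eta\,\chi_{12}(n+3s)\,q^{-n^2/24}=\sum_{u\in-\frac s2+\Z}(-1)^{u+s/2}q^{u(3u-n)/2}.
\]
Therefore $\eta H_s(x,y)=\sum_{m,n,u}\rho(n,n')\,\Phi$, where
\begin{equation}\label{eq:Phi1}
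\Phi:=\chi_{-4}(m)\,e^{3my}q^{m^2/8}\cdot(-1)^{u+s/2}e^{n(x-2y)}q^{u(3u-n)/2}.
\end{equation}
Introduce $w:=m-2u$, $v:=u+\frac12(m-n)$, and $m':=2m-n$, so that
\[
m=w+2u,\qquad n=w+4u-2v,\qquad m'=w+2v,\qquad n'=w+4v-2u .
\]
Then also $w=m'-2v$ and $u=v+\frac12(m'-n')$. These formulas give bijections between the three index sets
\begin{align*}
(m,n,u)&\in(1+2\Z)\times(1-3s+2\Z)\times(-\tfrac s2+\Z),\\
(m',n',v)&\in(1+3s+2\Z)\times(1+6s+2\Z)\times(s+\Z),\\
(w,u,v)&\in(1+s+2\Z)\times(-\tfrac s2+\Z)\times(s+\Z).
\end{align*}
Direct substitution shows that
\begin{gather*}
(-1)^{u+s/2}\chi_{-4}(m)=(-1)^{v-s}\chi_{-4}(m'-3s)=\chi_{-4}(w-s),\\
3my+n(x-2y)=3m'x+n'(y-2x)=w(x+y)+2u(2x-y)+2v(2y-x),\\
\frac{m^2}8+\frac{u(3u-n)}2=\frac{m'^2}8+\frac{v(3v-n')}2=\frac{w^2}8+uv .
\end{gather*}
Thus $\Phi$ factors in the other two coordinate systems as well:
\begin{align}
\Phi&=\chi_{-4}(m'-3s)\,e^{3m'x}q^{m'^2/8}\cdot(-1)^{v-s}e^{n'(y-2x)}q^{v(3v-n')/2}\label{eq:Phi2}\\
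&=\chi_{-4}(w-s)\,e^{w(x+y)}q^{w^2/8}\cdot e^{2u(2x-y)+2v(2y-x)}q^{uv}.\label{eq:Phi3}
\end{align}

Now split the triple sum into three according to
\begin{equation}\label{eq:split}
\rho(n,n')=\frac{\sg(n)-\sg(u)}2+\frac{\sg(n')-\sg(v)}2+\rho(u,v).
\end{equation}
Work in the non-empty open set where $x-2y$ and $y-2x$ have small positive real parts. There, each of the three sums is a theta series times an absolutely convergent double series, so the splitting is legitimate. By \eqref{eq:Phi1} and \eqref{eq:G}, the first sum is $\eta\,\vartheta_0(3y)G_s(x-2y)$. By \eqref{eq:Phi2} and \eqref{eq:G}, the second is $\eta\,\vartheta_{3s}(3x)G_{-2s}(y-2x)$. By \eqref{eq:Phi3} and Lemma~\ref{lem:Kronecker} with $\alpha=-s$ and $\beta=2s$, the third is
\[
-\vartheta_s(x+y)\cdot\frac{\eta^3\,\vartheta_s(x+y)}{\vartheta_{2s}(2x-y)\,\vartheta_{-s}(2y-x)}.
\]
Since $\vartheta_{-s}(2y-x)=-\vartheta_s(x-2y)$, this proves \eqref{eq:formula} on an open set, and hence everywhere.
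\end{proof}

We differentiate \eqref{eq:formula} at points $(\xi,0)$ for which $z:=e^{2\xi}q^{s/2}$ has order $4$ or $2$ in $\C^\times/q^{\Z}$. At these points the second term drops out by symmetry.

\begin{corollary}\label{cor:derivatives}
The following are true.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $(s,\xi)$ is $(0,\frac{\pi i}4)$, $(\frac12,0)$, or $(1,\frac{\pi i}4)$, then
\[
\partial_yH_s(\xi,0)=6\eta^3G_s(\xi)+4\eta^2\,\frac{\vartheta_s'(\xi)}{\vartheta_{2s}(2\xi)}.
\]
\item If $(s,\xi)$ is $(0,\frac{\pi i}2)$ or $(1,0)$, then
\[
(\partial_x+2\partial_y)H_s(\xi,0)=12\eta^3G_s(\xi).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Here $z^2\notin q^{\Z}$, so at $(\xi,0)$ no function in \eqref{eq:formula} has a pole and no denominator vanishes. By \eqref{eq:rules}, the first term contributes $6\eta^3G_s(\xi)$. In the second term, $G_{-2s}(y-2\xi)$ is $G_0(y-\frac{\pi i}2)$, $-G_1(y)$, or $-G_0(y-\frac{\pi i}2)$ respectively. It is even in $y$ by \eqref{eq:even}, so this term contributes nothing. In the third term, the derivative of $\vartheta_s(\xi+y)^2/\vartheta_s(\xi-2y)$ at $y=0$ is $4\vartheta_s'(\xi)$.

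(2) Put $T(t):=\vartheta_s(\xi+t)$, which is even by \eqref{eq:even}. Since $z\notin q^{\Z}$, we have $T(0)\neq0$, and $G_s$ is holomorphic at $\xi$. In both cases \eqref{eq:rules} gives $\vartheta_{3s}(3\xi+t)=-T(t)$ and $\vartheta_{2s}(2\xi-t)=\vartheta_0(t)$. For small $t$ and small $\varepsilon\ne0$, formula \eqref{eq:formula} therefore reads
\[
H_s(\xi+t,2t+\varepsilon)=\vartheta_0(6t+3\varepsilon)\,G_s(\xi-3t-2\varepsilon)-T(3t)\,G_{-2s}(\varepsilon-2\xi)+\frac{\eta^2\,T(3t+\varepsilon)^2}{T(3t+2\varepsilon)\,\vartheta_0(\varepsilon)}.
\]
Differentiate with respect to $t$ at $t=0$, and then let $\varepsilon\to0$. The left side gives $(\partial_x+2\partial_y)H_s(\xi,0)$. The first term on the right gives $6\vartheta_0'(0)G_s(\xi)=12\eta^3G_s(\xi)$. The derivative of the second is zero for each $\varepsilon$, since $T'(0)=0$. With $L:=T'/T$, the derivative of the third is
\[
\frac{3\eta^2\,T(\varepsilon)^2}{T(2\varepsilon)}\cdot\frac{2L(\varepsilon)-L(2\varepsilon)}{\vartheta_0(\varepsilon)}.
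\]
As $L$ is odd, $2L(\varepsilon)-L(2\varepsilon)=O(\varepsilon^3)$. The zero of $\vartheta_0$ at the origin is simple, so this expression tends to $0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to write out the five cases of Corollary~\ref{cor:derivatives}. Let $S_a,\dots,S_e$ denote the five double series in Theorem~\ref{thm:main}, without the factors $-\frac12$ or $-1$ in front of them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the left sides in Corollary~\ref{cor:derivatives}. Let $D$ be $\partial_y$ or $\partial_x+2\partial_y$. It multiplies the general term of $H_s$ by $\ell(m,n):=3m-2n$ or $6m-3n$ respectively. Since $s\in\frac12\Z$, on the lines $n=0$ and $n=3m/2$ we have $n\pm3s\in\frac32\Z$, and so $\chi_{12}(n\pm3s)=0$. Thus there are no boundary terms, and pairing $(m,n)$ with $(-m,-n)$ gives
\begin{equation}\label{eq:fold}
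DH_s(\xi,0)=\sum_{m=1}^\infty\ \sum_{\substack{n\in\frac12\Z\\0<n\le3m/2}}\leg{-4}{m}c(n)\,\ell(m,n)\,q^{\frac{m^2}8-\frac{n^2}{24}},
\end{equation}
where
\[
c(n):=\chi_{12}(n+3s)\,e^{n\xi}-\chi_{12}(n-3s)\,e^{-n\xi}.
\]

Table~\ref{table} lists $c(n)$ in the five cases. In each row, $c(n)=0$ unless $n$ has the form shown, with $k$ an integer. To check the entries, note that $c(n)=2\chi_{12}(n)\sinh(n\xi)$ for $s=0$, and $c(n)=2\chi_{12}(n+3)\cosh(n\xi)$ for $s=1$. For $s=\frac12$, the value $c(k/2)$ is $-1$ at $k=1,5,7,11$, is zero at the other $k$ with $1\le k\le12$, and changes sign under $k\mapsto k+12$. The same is true of $-\leg k6$. The last column of the table follows from \eqref{eq:Gvalues}, \eqref{eq:special}, and the definitions of $f$ and $\omega$.

\begin{table}[H]
\caption{The five specializations.}\label{table}
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
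\hline
\textit{Identity}&$s$&$\xi$&$z$&$n$&$c(n)$&$\ell(m,n)$&$G_s(\xi)$\\
\hline
a&$0$&$\pi i/4$&$i$&$k$&$i\sqrt2\leg k6$&$3m-2k$&$\frac i{\sqrt2}\,q^{-1/24}\phi(q)$\\
\hline
b&$1/2$&$0$&$q^{1/4}$&$k/2$&$-\leg k6$&$3m-k$&$q^{-1/96}\psi(q^{1/4})$\\
\hline
c&$0$&$\pi i/2$&$-1$&$k$&$2i\leg k{12}$&$6m-3k$&$\frac i2\,q^{-1/24}f(q)$\\
\hline
d&$1$&$\pi i/4$&$iq^{1/2}$&$4k$&$-2(-1)^k\leg k3$&$3m-8k$&$q^{1/3}\nu(q)$\\
\hline
e&$1$&$0$&$q^{1/2}$&$2k$&$2(-1)^k\leg k3$&$6m-6k$&$q^{1/3}\omega(q^{1/2})$\\
\hline
\end{tabular}
\end{table}

Rows a, b, and d also require the quotient $\vartheta_s'(\xi)/\vartheta_{2s}(2\xi)$. By \eqref{eq:vartheta} and the triple product, the denominators are
\[
\vartheta_0\big(\tfrac{\pi i}2\big)=-\vartheta_2\big(\tfrac{\pi i}2\big)=2iq^{1/8}\frac{J_2^2}{J_1},\qquad
\vartheta_1(0)=-\frac{(q^{1/2};q^{1/2})_\infty^2}{J_1}.
\]
For the numerators, differentiate the series \eqref{eq:vartheta} and collect terms according to $|m|$. Replacing $q$ by $-q$ in \eqref{eq:Jacobi} changes $\leg{-4}{m}$ into $\leg{-2}{m}$, so each resulting series is a case of \eqref{eq:Jacobi}:
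\begin{align*}
\vartheta_0'\big(\tfrac{\pi i}4\big)&=\sqrt2\sum_{k\ge1}\leg{-2}{k}k\,q^{k^2/8}=\sqrt2\,q^{1/8}\Jb^{\,3},\\
\vartheta_{1/2}'(0)&=\frac12\sum_{k\ge1}\leg{-2}{k}k\,q^{k^2/32}=\frac12\,q^{1/32}(-q^{1/4};-q^{1/4})_\infty^3,\\
\vartheta_1'\big(\tfrac{\pi i}4\big)&=4i\sum_{k\ge1}\leg{-4}{k}k\,q^{k^2/2}=4i\,q^{1/2}J_4^3 .
\end{align*}

Insert these values and \eqref{eq:fold} into Corollary~\ref{cor:derivatives}, using part (1) for rows a, b, d and part (2) for rows c, e. After replacing $q$ by $q^4$ in rows b and e, we obtain
\begin{align*}
3i\sqrt2\,q^{1/12}S_a&=i\sqrt2\,q^{1/12}J_1^3\bigg(3\phi(q)-\frac{2\Jb^{\,3}}{J_2^2}\bigg),\\
-3q^{11/24}S_b&=q^{11/24}J_4^3\bigg(6\psi(q)-\frac{2\Jb^{\,3}}{J_2^2}\bigg),\\
12i\,q^{1/12}S_c&=6i\,q^{1/12}J_1^3\,f(q),\\
-6q^{11/24}S_d&=q^{11/24}J_1^3\bigg(6\nu(q)-\frac{8J_4^3}{J_2^2}\bigg),\\
12q^{5/6}S_e&=12q^{11/6}J_4^3\,\omega(q^2).
\end{align*}
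Since $\Jb^{\,3}/J_2^2=J_2^7/(J_1^3J_4^3)$, the second and fourth equations are (b) and (d). By \eqref{eq:Watson}, the other three become
\[
3S_a=\frac{J_2^7}{J_4^3}-6J_1^3\,\psi(q),\qquad
2S_c=\frac{J_1^6}{J_2^2}-4J_1^3\,\psi(-q),\qquad
S_e=\frac{J_4^6}{J_2^2}-J_4^3\,\nu(q),
\]
which are (a), (c), and (e).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGKR}
J.~G. Bradley-Thrush, F.~Garvan, J.~Kalita, and L.~Rolen.
Some convolution identities for mock modular forms arising from the theory of holomorphic projection.
arXiv:2608.13324, 2026.

\bibitem{Garvan}
F.~G. Garvan.
A new approach to the Dyson rank conjectures.
\emph{Ramanujan J.}, 61, 2023. arXiv:2012.06676.

\bibitem{GM}
B.~Gordon and R.~J. McIntosh.
A survey of classical mock theta functions.
In \emph{Partitions, $q$-Series, and Modular Forms}, Dev. Math. 23, pages 95--144. Springer, 2012.

\bibitem{GZ}
L.~G\"ottsche and D.~Zagier.
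Jacobi forms and the structure of Donaldson invariants for $4$-manifolds with $b_+=1$.
\emph{Selecta Math. (N.S.)}, 4:69--115, 1998.

\bibitem{HM}
D.~R. Hickerson and E.~T. Mortenson.
Hecke-type double sums, Appell--Lerch sums, and mock theta functions, I.
\emph{Proc. Lond. Math. Soc. (3)}, 109:382--422, 2014.

\bibitem{IRR}
\"O.~Imamo\u{g}lu, M.~Raum, and O.~K. Richter.
Holomorphic projections and Ramanujan's mock theta functions.
\emph{Proc. Natl. Acad. Sci. USA}, 111:3961--3967, 2014.

\bibitem{Mortenson3}
E.~Mortenson.
On three third order mock theta functions and Hecke-type double sums.
\emph{Ramanujan J.}, 30:279--308, 2013. arXiv:1208.1330.

\bibitem{Mortenson1psi1}
E.~Mortenson.
Ramanujan's ${}_1\psi_1$ summation, Hecke-type double sums, and Appell--Lerch sums.
arXiv:1208.1359, 2012.

\bibitem{NR}
P.~Nasri-Roudsari.
On an eleventh order mock theta conjecture of Garvan.
arXiv:2612.25022, 2026.

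\bibitem{Watson}
G.~N. Watson.
The final problem: an account of the mock theta functions.
\emph{J. London Math. Soc.}, 11:55--80, 1936.

\bibitem{Weil}
A.~Weil.
\emph{Elliptic Functions according to Eisenstein and Kronecker}.
Springer, 1976.

\bibitem{Zwegers}
S.~Zwegers.
\emph{Mock Theta Functions}.
PhD thesis, Universiteit Utrecht, 2002.

\end{thebibliography}

\end{document}
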